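\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cn}{\operatorname{c}}
\newcommand{\trunk}{\operatorname{trunk}}
\newcommand{\Rop}{\operatorname{Rop}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Crossing Numbers of Dense Random Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a random self-avoiding polygon confined to a cube in the spread-out cubic lattice. The polygon may be uniform among all polygons, uniform among Hamiltonian cycles, or drawn with any supercritical weight per edge. We prove that with high probability its knot type has crossing number of order $N^{4/3}$, where $N$ is its length. Thus the four-thirds power law, which describes the most complicated knots that can be tied in a rope of given length, also describes typical densely packed knots.
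\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A random knot usually comes with a diagram, and a basic question is how far this diagram can be simplified. Cohen, Even-Zohar and Krishnan~\cite{CEZK} answered it for billiard table diagrams of two-bridge knots: a random diagram with $n$ crossings represents a knot of crossing number about $0.309\,n$. Their proof rests on the classification of two-bridge knots. Much less is known for the spatial models that come from polymer physics. We refer to Even-Zohar's survey~\cite{EZ} for an overview.

Sumners and Whittington~\cite{SW} and Pippenger~\cite{Pip} showed that a long lattice polygon is almost always knotted. Soteros, Sumners and Whittington~\cite{SSW} showed that its crossing number grows at least linearly with its length. These proofs find many small connected summands. A polygon of length $N$ has room for only $O(N)$ of those, so the method cannot give more than a linear bound.

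Far more entanglement is expected when the polygon is packed into a box of volume proportional to $N$. Its projections then have on the order of $N^{4/3}$ crossings. Buck and Simon~\cite{BS} proved that no curve of unit thickness and length $N$ has crossing number of a larger order. This order is attained by special constructions, such as torus knots and links, due to Buck~\cite{Buck}, Cantarella, Kusner and Sullivan~\cite{CKS}, and Diao and Ernst~\cite{DE}. Is it attained by a typical dense polygon? That expectation underlies the work of Bar-Natan, Bar-Natan, Halacheva and Scherich on yarn ball knots~\cite{BBHS}. The knotting of dense polygons has been simulated for three decades~\cite{Man,LBG,JOT,SAMC}, but we know of no proof that their crossing number is even superlinear.

\medskip
We answer the question for polygons in the \emph{spread-out lattice}, a standard variant of the cubic lattice in the theory of self-avoiding walks~\cite{MS}. Fix an integer $R\geq 15$ and join two points of $\Z^3$ by a straight edge if their $\ell^\infty$-distance is at most $R$. Some of these segments intersect, so we move each point by less than $1/4$, periodically and generically, after which edges meet only at common endpoints. Any such perturbation will do. A \emph{polygon} is a simple cycle $P$ in this graph, and $|P|$ is its number of edges.

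Put $a=\lceil R/2\rceil$ and fix $x>0$. Let $P_L$ be a random polygon with vertices in $\{1,\dots,aL\}^3$, chosen with probability proportional to $x^{|P|}$, and let $K_L$ be its knot type. For $x=1$ this is the uniform distribution. We also allow $x=\infty$, meaning a uniformly random Hamiltonian cycle, which is the usual model of a compact polymer. Let $\mu=\limsup p_n^{1/n}>1$, where $p_n$ counts the $n$-edge polygons through the origin. For $x<1/\mu$ the length of $P_L$ stays bounded in probability. Our main result covers the entire range above this threshold.

\medskip
\noindent\textbf{Theorem \ref{thm:main}.} \textit{Let $1/\mu<x\leq\infty$. There is $\eps>0$ such that for all large $L$, with probability at least $1-\exp(-\eps L^{2/3})$,
$$ |P_L|\asymp L^3, \qquad \trunk(K_L)\asymp L^2, \qquad \cn(K_L)\asymp L^4 .$$
In particular, $\cn(K_L)\asymp |P_L|^{4/3}$.}

\medskip
\noindent\textit{Notation.} The crossing number is denoted by $\cn(K)$. The \emph{trunk} of $K$~\cite{Oz} is the least $\tau$ such that some embedding of $K$ in Morse position meets every horizontal plane in at most $\tau$ points. The letters $\eps$ and $C$ stand for positive constants that depend only on the lattice and on $x$, and may change from line to line. We write $f\asymp g$ for $\eps g\leq f\leq Cg$.
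\medskip

So the obvious diagram of $P_L$ is minimal up to a constant factor, as in~\cite{CEZK}. It follows that the length of $P_L$ is also minimal up to a constant factor. Recall that the \emph{ropelength} $\Rop(K)$ is the least length of a curve of unit thickness representing $K$.

\medskip
\noindent\textbf{Corollary \ref{cor:rope}.} \textit{With the same probability, $\Rop(K_L)\asymp|P_L|$ and $\cn(K_L)\asymp\Rop(K_L)^{4/3}$.}
\medskip

The assumption $R\geq15$ gives us room for local modifications of a polygon. We expect the theorem to hold on the nearest-neighbor lattice as well, but we do not prove this.

Several ideas in the proof come from earlier work. Bounding a crossing number by the square of a bisection width is Leighton's method for graphs~\cite{Lei}. Lower bounds on the width of knot diagrams and of $3$-manifolds through embedded surfaces appear in~\cite{MPSS,LM,HS}, and we label a sweep-out in the manner of Rubinstein and Scharlemann~\cite{RS}. Counting insertions of patterns goes back to Kesten~\cite{Kes}. Our treatment of empty regions follows Duminil-Copin, Kozma and Yadin~\cite{DKY}. The principle that sparse random links make a space-filling graph well connected is familiar from Benjamini and Tassion~\cite{BT}.

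\medskip
\noindent\textbf{Outline.} Section~\ref{sec:clasps} introduces the clasps and the expansion of a polygon, and explains the strategy. Section~\ref{sec:insertions} contains the counting arguments. In Section~\ref{sec:expansion} we bound the expansion of a random polygon, and in Section~\ref{sec:crossing} we convert this into a bound on its crossing number.

\section{Clasps in lattice polygons}
\label{sec:clasps}

Divide the cube $[\frac12,aL+\frac12]^3$ into closed cubes of side $a$, called \emph{cells}, indexed by $\Lambda=\{1,\dots,L\}^3$. Distances between cells are $\ell^\infty$-distances between indices, and a vertex is regarded as located at its cell. For $U\subseteq\Lambda$, let $U^+$ be the set of cells of $\Lambda$ within distance $2$ of $U$. In a \emph{path of cells}, consecutive cells share a face. We use three properties of the lattice.

\begin{enumerate}[(L1)]
\item Two vertices in the same cell, or in cells that share a face, are adjacent.
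\item An edge joins cells at distance at most $2$, and lies in the interior of the smallest rectangular box that contains them. So a cell is joined to at most $124$ other cells.
\item Each cell contains $a^3\geq512>4\cdot124$ vertices.
\end{enumerate}

A pair of disjoint properly embedded arcs in a ball is \emph{inseparable} if no properly embedded disc misses both arcs and separates them. We fix a template for such pairs.

\begin{lemma}
\label{lem:template}
There are a cube $Q$ of $M^3$ cells and two walks $\rho_1,\rho_2$ with the following properties. Each walk moves between cells that share a face, has only its first and last cells outside $Q$, and crosses no face more than twice. Each cell of $Q$ is visited by exactly one of the walks. Any two disjoint lattice paths that follow $\rho_1$ and $\rho_2$ meet $Q$ in an inseparable pair.
\end{lemma}

\begin{proof}
Tie a trefoil in a thin strip running across a cube, and consider its two long sides. For large $M$, this pair of arcs is represented by two disjoint simple paths of cells. Extend them to two disjoint trees that cover $Q$. Let $\rho_i$ follow the $i$th path, going around each side branch of its tree.

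Lattice paths that follow $\rho_1,\rho_2$ lie in disjoint regular neighborhoods of these trees. Hence they differ from the sides of the strip only by local knots $J_1,J_2$. Closing them up across the two ends of the strip gives $J_1\#J_2$. If a disc separated them, this closure would have disjoint connected summands $3_1\#J_1$ and $3_1\#J_2$. That contradicts the additivity of genus.
\end{proof}

Translate $Q$ by all multiples of $M+4$ cells in the coordinate directions. The translates that lie in $\Lambda$ together with their full $2$-neighborhoods are called \emph{slots}. Every cell is within bounded distance of a slot, and no edge meets two slots.

\begin{definition}
A \emph{clasp} of a polygon $P$ is a slot whose boundary is transverse to $P$ and which meets $P$ in an inseparable pair of arcs. The \emph{edges of the clasp} are the edges of $P$ that meet it.
\end{definition}

\begin{definition}
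A \emph{coloring} of $P$ is a partition of its edges into two nonempty sets $A$ and $B$. A \emph{switch} is a vertex whose two edges have different colors. A clasp is \emph{bicolored} if it has edges of both colors, and a coloring is \emph{admissible} if it has no bicolored clasp. The \emph{expansion} of $P$ is
$$ h(P)\;=\;\min\;\frac{\text{number of switches}}{\min(|A|,|B|)}\;, $$
where the minimum is over admissible colorings, and $\min\emptyset=\infty$.
\end{definition}

We will reach the crossing number through the following well-known consequence of the planar separator theorem.

\begin{proposition}
\label{prop:trunk}
Every knot satisfies $\trunk(K)\leq 62\sqrt{\cn(K)}+4$.
\end{proposition}

\begin{proof}
By Lipton and Tarjan~\cite{LT}, the vertices of an $n$-vertex planar graph can be divided into sets $V_1,S,V_2$, with no edge between $V_1$ and $V_2$, such that $|V_i|\leq2n/3$ and $|S|\leq2\sqrt{2n}$. Apply this to a minimal diagram of $K$. List its crossings in the order $V_1,S,V_2$, and order each $V_i$ recursively. Since degrees are at most four, the number of edges leaving an initial segment of the list is at most $8\sqrt{2\cn(K)}\sum_{j\geq0}(2/3)^{j/2}\leq62\sqrt{\cn(K)}$.

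Lift the two strands at the $j$th crossing to heights $j$ and $j+\frac12$, and interpolate monotonically along the edges. A plane at a height in $[j,j+1)$ meets only the edges at the $j$th crossing and edges that join an earlier crossing to a later one. Rounding the corners gives the required embedding.
\end{proof}

\subsection*{Main proof idea}

Contracting each clasp to a point turns the polygon into a $4$-regular graph, and $h(P)$ is essentially its Cheeger constant. We show in Theorem~\ref{thm:expansion} that $h(P_L)\geq\eta/L$ for a constant $\eta>0$. In other words, this graph is as hard to bisect as the $L\times L\times L$ grid. The reason is that the two colors of a coloring come close to each other all along their interface. A bicolored clasp could be inserted at any such place, so it is very unlikely that none is present. This outweighs the number of colorings with few switches.

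The graph of clasps is not a knot invariant. Nevertheless, we show in Proposition~\ref{prop:spheres} that any embedding of the knot that meets every horizontal plane at most $\tau$ times yields a bisection of the graph with at most $6\tau$ edges. Hence the trunk has order $L^2$, and Proposition~\ref{prop:trunk} gives a crossing number of order $L^4$.

\section{Counting insertions}
\label{sec:insertions}

The \emph{weight} of a polygon is $x^{|P|}$. For $x=\infty$ it is $1$ for Hamiltonian cycles and $0$ otherwise. Let $Z_L$ be the total weight of the polygons in $\Lambda$.

\subsection{Local modifications}

A \emph{step} of a polygon is an edge that joins different cells, and a \emph{visit} is the part of the polygon between two consecutive steps. The steps form a closed walk on the cells, the \emph{itinerary}. We modify itineraries first and choose vertices afterwards. An \emph{old step} is an edge of an original polygon. A \emph{new step} is a passage between two cells that share a face, with its endpoints not yet chosen.

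Consider one colored polygon, or several polygons of a single color that visit disjoint sets of cells. Let $U\subseteq\Lambda$ be such that $U^+$ contains no switch. We allow two \emph{moves in $U$}.

\begin{enumerate}[(I)]
\item Replace one or more consecutive steps, all of whose cells are in $U$, by a nontrivial walk of new steps in $U$ with the same ends and color. A polygon inside a single cell of $U$ may be replaced by a closed walk of new steps in $U$ through that cell.
\item If two itineraries have visits to the same cell, each between two new steps, splice them at these visits into one itinerary.
\end{enumerate}

These moves ignore the number of vertices available in a cell. The next lemma shows that this does no harm.

\begin{lemma}
\label{lem:repair}
Suppose that moves in $U$ produce a single itinerary, in which every cell of $U$ is incident to a new step. Then there is a polygon $P'$, whose steps are among those of this itinerary and have the same colors, such that:
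\begin{enumerate}[\rm(a)]
\item $P'$ has the same switches as the original polygons, and the same colored edges, apart from edges with both endpoints in $U^+$;
\item $P'$ uses every vertex in $U$, and exactly the previously used vertices outside $U$;
\item if the itinerary has at most two steps between a cell $u$ and each other cell, then $P'$ has the same steps at $u$, paired into visits in the same way.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that two cells, at least one of them in $U$, are joined by three steps of one color. Two of these go in the same direction, say from $u$ to $v$. The itinerary then reads
$$ (u\to v)\;\gamma\;(u\to v)\;\gamma', $$
where $\gamma$ and $\gamma'$ are walks from $v$ to $u$. Replace it by $\gamma'$ followed by the reverse of $\gamma$. This deletes the two steps, merges two visits at $u$, and merges two visits at $v$. It creates no switch, because $u,v\in U^+$. Repeat as long as possible. The cells in~(c) are not affected.

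Each cell of $U$ is now incident to at most $4\cdot124$ steps. Keep the endpoints of the remaining old steps. By (L3) we can give all ends of new steps distinct vertices, different from those endpoints. By (L1) the new steps are then edges of the lattice.

Call a visit \emph{rigid} if its two steps have a common endpoint there. Two remaining old steps with a common endpoint still belong to the same visit, since neither the moves nor the deletions separate them. So different visits have disjoint sets of endpoints, and a merged visit is never rigid. Every cell of $U$ therefore has a visit that is not rigid. Route that visit through all the unused vertices of the cell, and join the two endpoints of each other non-rigid visit directly. Outside $U$, route each merged visit through all the vertices of the visits that formed it, and leave the other visits alone. These routes exist by (L1), and they complete $P'$.
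\end{proof}

\begin{remark}
\label{rem:count}
Only $C|U|$ lattice edges have both endpoints in $U^+$. So given $U$ and the colored polygon $P'$, there are at most $C^{|U|}$ possibilities for the original polygons and their colors. Also, the product of their weights is at most $C^{|U|}$ times the weight of $P'$. For $x=\infty$ we only modify a single Hamiltonian cycle, and $P'$ is again Hamiltonian by~(b).
\end{remark}

\subsection{Counting insertions of polygons}

We first show that $P_L$ leaves few large regions empty. This is trivial for $x=\infty$, so in the proofs of this subsection $x$ is finite.

Consider polygons that visit disjoint sets of cells, together with paths of cells that connect them in the pattern of a tree. Let $U$ be the $2$-neighborhood of the paths. At each end of a path, the polygon has a step inside $U$ or lies in one cell. By move~(I) we send both polygons through the whole $2$-neighborhood of the path, and by move~(II) we splice them. Lemma~\ref{lem:repair} then gives a single polygon. We call this \emph{joining} the polygons along the paths. If the paths contain $\ell$ cells in total, then $|U|\leq125\,\ell$.

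\begin{lemma}
\label{lem:energy}
If $1/\mu<x<\infty$, then $Z_m\geq\exp(\eps m^3)$ for all large $m$.
\end{lemma}

\begin{proof}
There are $\delta>0$ and arbitrarily large $n$ with $p_nx^n\geq e^{\delta n}$. The cells of an $n$-edge polygon form a set of diameter at most $n$. In each polygon choose a cell with minimal first coordinate and one with maximal first coordinate. By the pigeonhole principle and a translation, there is a family of total weight at least $e^{\delta n}(2n+1)^{-6}$ in which these cells are $0$ and a fixed $z\in\Z^3$.

Place an arbitrary member of this family at each of the positions
$$ i(z+e_1)+3n(je_2+ke_3),\qquad 0\leq i,j,k<t. $$
These $t^3$ polygons visit disjoint sets of cells. For fixed $j,k$, consecutive ones are connected by a path of two cells. Those with $i=0$ are connected by paths with $Cnt^2$ cells in total. Joining gives a polygon in a cube of side $Cnt$. By Remark~\ref{rem:count}, the resulting polygons have total weight at least
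$$ \left(e^{\delta n}(2n+1)^{-6}\right)^{t^3}C^{-t^3-nt^2}. $$
For a suitable fixed $n$, this exceeds $e^{t^3}$ for all large $t$. The lemma follows since $Z_m$ increases with $m$.
\end{proof}

Given $m\leq L$, partition $\{1,\dots,L\}$ into intervals with between $m$ and $2m$ elements. The products of three such intervals are called \emph{$m$-boxes}. A set of cells is \emph{empty} if it contains no vertex of the polygon.

\begin{proposition}
\label{prop:empty}
For all large $m$, all $L\geq m$, and every set $\mathcal S$ of $m$-boxes,
$$ \Prob[\text{every box in $\mathcal S$ is empty}]\;\leq\;\exp(-\eps m^3|\mathcal S|). $$
\end{proposition}

\begin{proof}
Call boxes adjacent if they share a face. On this event, let $\mathcal T$ be the union of those components of the set of empty boxes that meet $\mathcal S$. It can be found from $\mathcal S$ by testing the neighbors of one box at a time. So there are at most $64^t$ possibilities with $|\mathcal T|=t$.

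Fix $\mathcal T$ and a polygon $P$ that gives rise to it. Choose an arbitrary polygon inside each box of $\mathcal T$. These choices have total weight at least $Z_m^t$. Every component of $\mathcal T$ is adjacent to a nonempty box, so we can join all these polygons and $P$ along $t$ paths, each of at most $Cm$ cells and each starting in its own box of $\mathcal T$.

There are at most $C^{mt}$ possible systems of paths. Moreover, the union of the polygons before joining determines $P$ and all the choices. By Remark~\ref{rem:count}, the probability of $\mathcal T$ is at most $(C^m/Z_m)^t$. Sum $(64\,C^m/Z_m)^t$ over $t\geq|\mathcal S|$ and apply Lemma~\ref{lem:energy}.
\end{proof}

Fixing a large $m$ and summing over all sets that contain half of the $m$-boxes, we obtain
\begin{equation}
\label{eq:length}
\Prob\left[\,|P_L|<\eps L^3\,\right]\;\leq\;\exp(-\eps L^3).
\end{equation}

\subsection{Counting insertions of clasps}

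Let $m$ be large. A cell $y$ is a \emph{contact} of a colored polygon if edges of both colors have endpoints within distance $3m$ of $y$, and there is no switch within distance $6m$ of $y$.

\begin{lemma}
\label{lem:insert}
Let $y$ be a contact. There is a set $U$ of at most $Cm$ cells, all within distance $4m$ of $y$, such that moves in $U$ and Lemma~\ref{lem:repair} produce a polygon with a bicolored clasp in $U$. The set $U$ belongs to a family of at most $C^m$ sets that depends only on $y$.
\end{lemma}

\begin{proof}
Let $Q$ be a slot nearest to $y$. Each color has a step whose cells are within distance $3m+2$ of $y$. Let $U$ consist of $Q^+$ and of shortest paths from the cells of these two steps to $Q^+$. Both $Q^+\setminus Q$ and $U\setminus Q$ are connected by paths of cells.

Consider a maximal sequence of consecutive steps that meet $Q$. By (L2) its cells are in $Q^+$. It is not the whole itinerary, since there is a switch far from $y$. Its first and last cells are outside $Q$. Replace it by a walk of new steps in $Q^+\setminus Q$, and do this for all such sequences.

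The itinerary now misses $Q$, and each color has a step with both cells in $U\setminus Q$. Replace the step of the first color by a walk that covers $U\setminus Q$ and passes through $Q$ once, along the translate of $\rho_1$. Do the same for the second color with $\rho_2$. By Lemma~\ref{lem:repair}(c) and Lemma~\ref{lem:template}, the slot $Q$ is a bicolored clasp of the resulting polygon.
\end{proof}

\begin{proposition}
\label{prop:contacts}
Let $\mathcal W$ be a family of sets of vertices, and let $1\leq s\leq n$. Let $E$ be the event that $P_L$ has an admissible coloring whose set of switches belongs to $\mathcal W$ and which has $n$ contacts at pairwise distances greater than $30m$. Then
$$ \Prob[E]\;\leq\;2\,|\mathcal W|\left(\frac{C^m s}{n}\right)^{s}. $$
\end{proposition}

\begin{proof}
For each polygon $P\in E$, fix such a coloring and $n$ such contacts. Choose any $s$ of the contacts and apply Lemma~\ref{lem:insert} at each of them. The modifications do not interfere with each other. They give a colored polygon $P'$ with the same switches, whose weight is at least $C^{-ms}$ times that of $P$.

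We bound the number of ways to arrive at a given polygon $P'$. There are at most $2|\mathcal W|$ possibilities for its coloring. Since $P$ had no bicolored clasp, every bicolored clasp of $P'$ lies within distance $6m$ of a chosen contact, and there is at least one near each. These clasps form $s$ recognizable clusters, each of which determines its contact up to $Cm^3$ possibilities. There are then at most $C^{ms}$ possibilities for the sets $U$, and at most $C^{ms}$ for $P$ by Remark~\ref{rem:count}. Summing weights gives
$$ \Prob[E]\binom ns\;\leq\;2\,|\mathcal W|\,C^{ms}, $$
and $\binom ns\geq(n/s)^s$.
\end{proof}

\section{The expansion of a random polygon}
\label{sec:expansion}

We now use a second scale $D$, much larger than $m$. We refer to the $D$-boxes as \emph{blocks}, and regard them as closed subsets of $\R^3$. A set of blocks is \emph{connected} if its union is connected. For a block $b$, let $b^{(j)}$ be the union of the blocks within $\ell^\infty$-distance $j$ of $b$ in the array of blocks. A color \emph{occurs} in a region if an edge of that color has an endpoint there.

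The following deterministic lemma locates the interface of an optimal coloring.

\begin{lemma}
\label{lem:interface}
Let $D$ be large, and suppose $h(P)<\infty$. Then there are an admissible coloring $(A,B)$ attaining $h(P)$ and a connected set $J$ of blocks such that:
\begin{enumerate}[\rm(a)]
\item every switch lies in a block of $J$;
\item for every $b\in J$, either $b^{(1)}$ contains an empty block or both colors occur in $b^{(1)}$;
\item $|J|\geq\eps\,V^{2/3}/D^2$, where $V=\min(|A|,|B|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Among the colorings attaining $h(P)$, choose one with the least number $q$ of switches. We claim that the blocks in which $A$ occurs form a connected set, and likewise for $B$.

Otherwise $A$ splits into nonempty sets $A_1,A_2$ at distance at least $D$. They share no vertex and no clasp. Hence $A_i$ and its complement form an admissible coloring, with $q_i$ switches, where $q_1+q_2=q$ and $q_i\geq2$. If both $|A_i|\leq|P|/2$, then $q_i/|A_i|\leq q/|A|\leq h(P)$ for some $i$. If $|A_i|>|P|/2$ for some $i$, then $q_i/(|P|-|A_i|)<q/|B|\leq h(P)$. Either case contradicts our choice, which proves the claim.

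Let $X_A$ be the union of the blocks in which $A$ occurs, together with every component of the set of empty blocks that touches them. Define $X_B$ similarly. These are connected polyhedra that cover the cube. Since the cube is simply connected, the Mayer--Vietoris sequence shows that $X_A\cap X_B$ is connected. Let $J$ be the set of blocks that meet $X_A\cap X_B$. Then $J$ is connected and satisfies (a) and (b).

A block contains at most $8a^3D^3$ vertices, so each of $X_A,X_B$ contains at least $v=V/(8a^3D^3)$ blocks. If they share at least $v/2$ blocks, then $|J|\geq\max(1,v/2)$ and (c) follows. Otherwise both $X_A$ and its complement contain at least $v/2$ blocks. By the isoperimetric inequality in a cubic grid~\cite{BL}, at least $\eps v^{2/3}$ faces then separate a block of $X_A$ from a block outside it. The blocks at these faces belong to $J$.
\end{proof}

\begin{theorem}
\label{thm:expansion}
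There is $\eta>0$ such that $\Prob[h(P_L)<\eta/L]\leq\exp(-\eps L^{2/3})$ for all large $L$.
\end{theorem}

\begin{proof}
We will choose the constants $m$, $D$, $\theta$, $\eta$ in this order. Until they are fixed, $\eps$ and $C$ do not depend on them.

Suppose that $h(P_L)<\eta/L$, and take the coloring and the set $J$ from Lemma~\ref{lem:interface}. Put $s=|J|$. Since $V\leq a^3L^3$, the number $q$ of switches satisfies
$$ 2\;\leq\; q\;<\;\eta V/L\;\leq\;\eta\,aV^{2/3}\;\leq\; C\eta D^2s. $$
Given $D$ and $\theta>0$, a small enough $\eta\leq1$ therefore ensures that
\begin{equation}
\label{eq:size}
q\leq\theta s\qquad\text{and}\qquad s\geq\eps L^{2/3}/D^2 .
\end{equation}

Now fix a connected set $J$ of $s$ blocks. We bound the probability of the event $E_J$ that some admissible coloring with at most $\theta s$ switches satisfies (a) and (b) of Lemma~\ref{lem:interface} for this $J$. Let $\mathcal W$ be the family of all sets of at most $\theta s$ vertices in the blocks of $J$. Given $D$, we choose $\theta\leq1/(4\cdot7^3)$ so small that
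$$ 2\,|\mathcal W|\;\leq\;2\left(8e\,a^3D^3/\theta\right)^{\theta s}\;\leq\; e^s. $$
There are two cases.

\smallskip
\emph{Case 1: for at least $s/4$ blocks $b\in J$, some empty $m$-box has a cell in $b^{(3)}$.} An $m$-box serves boundedly many blocks $b$. So at least $\eps s$ boxes are empty, out of at most $CD^3s$ candidates determined by $J$. By Proposition~\ref{prop:empty} and a union bound, this case has probability at most
\begin{equation}
\label{eq:case1}
\left(CD^3e^{-\eps m^3}\right)^{\lceil\eps s\rceil}.
\end{equation}

\smallskip
\emph{Case 2: otherwise.} At most $7^3\theta s\leq s/4$ blocks $b$ have a switch in $b^{(3)}$. So for at least $s/2$ blocks $b\in J$, the region $b^{(3)}$ contains no switch and no cell of an empty $m$-box. Fix such a block. An empty block would contain an empty $m$-box, so both colors occur in $b^{(1)}$ by~(b). Follow each color from $b^{(1)}$ to a switch. This gives an arc of each color that leaves $b^{(3)}$.

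For $1\leq j\leq D$, let $\Sigma_j\subseteq b^{(2)}$ be the set of cells of $\Lambda$ at distance exactly $j$ from $b^{(1)}$. When $L$ is large, $\Sigma_j$ is connected by paths of cells, even if $b$ is near the boundary of $\Lambda$. Both arcs come within distance $2$ of $\Sigma_j$. Every cell of $\Sigma_j$ is within distance $2m$ of a vertex of the polygon, as its $m$-box is not empty. Hence some cell of $\Sigma_j$ is within distance $2m+1$ of both colors. This cell is a contact, provided that $D>6m$.

We have found $D$ contacts in $b^{(2)}$, and a cell lies in $b^{(2)}$ for at most $5^3$ blocks $b$. So the coloring has at least $Ds/250$ contacts. Among them we can select $\eps Ds/m^3$ at pairwise distances greater than $30m$. By Proposition~\ref{prop:contacts}, this case has probability at most
\begin{equation}
\label{eq:case2}
\left(C^m/D\right)^s .
\end{equation}

\smallskip
Take $D=C_1^m$, with an integer $C_1$ so large that \eqref{eq:case2} is at most $2^{-28s}$. Then take $m$ so large that \eqref{eq:case1} is also at most $2^{-28s}$ and all the earlier size requirements hold. This gives $\Prob[E_J]\leq2\cdot2^{-28s}$.

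A block touches at most $26$ others, so there are at most $L^3\,2^{26s}$ connected sets of $s$ blocks. Summing over $J$, and over the values of $s$ allowed by \eqref{eq:size}, proves the theorem.
\end{proof}

\section{Crossing number estimates}
\label{sec:crossing}

It remains to pass from the polygon to its knot type. Let $B_1,\dots,B_n$ be disjoint balls, each meeting a knot $K$ transversally in an inseparable pair of arcs. Contracting each ball to a point turns $K$ into a connected $4$-regular graph $\Gamma$, possibly with loops and multiple edges. For a set $Y$ of vertices, let $\partial Y$ be the set of edges between $Y$ and its complement. Its size is even.

\begin{proposition}
\label{prop:spheres}
Give the vertices of $\Gamma$ nonnegative weights, each less than $1/4$, with sum $1$. Then some set $Y$ of weight between $1/4$ and $3/4$ satisfies $|\partial Y|\leq6\trunk(K)$.
\end{proposition}

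\begin{proof}
Put $\tau=\trunk(K)\geq2$. We use induction on the number of balls.

\smallskip
\emph{Step 1: cuts of size two.} Suppose that $|\partial Y|=2$ for some $Y$. If the weight of $Y$ is between $1/4$ and $3/4$, we are done. Otherwise we may assume that it is less than $1/4$. Let $i\notin Y$ be adjacent to $Y$. If $Y\cup\{i\}$ has weight at least $1/4$, we are again done, since its weight is less than $1/2$ and at most four edges leave it. If not, forget the balls in $Y$ and transfer their weight to $i$. This merges the two edges of $\partial Y$ into one. By induction the smaller graph has a suitable cut. Placing $Y$ on the side of $i$ gives a cut of $\Gamma$ with the same size and weights.

So assume from now on that $\Gamma$ has no cut of size two. Since it has at least five vertices, it also has no loop.

\smallskip
\emph{Step 2: labels.} Put $F_i=\partial B_i$ and $F=\bigcup F_i$. We call the points where a surface meets $K$ its \emph{punctures}. Mark three of the four punctures of each $F_i$.

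A \emph{system} is a union $S$ of finitely many disjoint spheres in $S^3$, in general position with respect to $K$ and $F$, together with a black and white coloring of its complement that changes across $S$. Set
$$ \|S\|\;=\;\sum_{S'}\max\left(0,\;|S'\cap K|-2\right), $$
where $S'$ runs over the components of $S$. The circles $S\cap F_i$ divide $F_i$ into regions, whose adjacency graph is a tree. The marked punctures determine three vertices of this tree. Their median is the unique region that no circle separates from two marked punctures. The color of this region is the \emph{label} of $i$.

Isotope $K$ to a position that realizes its trunk, carrying the balls along. After a perturbation, the height is a Morse function on $F$, and its critical points and the punctures of $F$ all lie at different heights. A generic horizontal plane together with the point at infinity is a system with $\|S\|\leq\tau$. Color it black below and white above. As the plane rises, the labels go from all white to all black, changing one at a time. So at some height the set $Y$ of vertices labeled black has weight between $1/4$ and $3/4$.

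Among all systems with these labels and with $\|S\|\leq\tau$, choose one for which $S\cap F$ has the fewest circles.

\smallskip
\emph{Step 3: each circle of $S\cap F_i$ has two punctures on either side.} Otherwise some innermost circle bounds a disc in $F_i$ with at most one puncture. Cut $S$ along this circle and cap it with two parallel copies of the disc, changing the color between them. This removes the circle. The disc was not the median region, so the labels are unchanged.

The sphere that was cut had $p_1+p_2$ punctures, with $p_1$ and $p_2$ on the two sides of the circle. If the disc has no puncture, the new spheres have $p_1$ and $p_2$ punctures. If it has one, they have $p_1+1$ and $p_2+1$ punctures, and these numbers are even and positive. In both cases $\|S\|$ does not increase, contradicting our choice.

It follows that the circles on each $F_i$ are parallel. If there are any, they divide $F_i$ into unpunctured annuli and two twice-punctured discs. The median region is one of these discs.

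\smallskip
\emph{Step 4: Euler characteristics.} Cut the spheres that meet $F$ along $F$, and call the resulting surfaces \emph{pieces}. A piece with $e\geq1$ boundary circles and $p$ punctures has Euler characteristic $\chi=2-e-p$ once its punctures are removed. By Step~3 each boundary circle has even linking number with $K$, so $p$ is even.

No piece is an unpunctured disc. Inside $B_i$, such a disc would separate the two arcs. Suppose that such a disc lies outside the balls, with boundary on $F_i$. Together with a disc in $F_i$ it forms a sphere, which we push off $B_i$. This sphere misses all the balls and meets $K$ only at two of the four edge-ends at $i$. They then belong to a loop or form a cut of size two, contrary to Step~1.

Thus every piece has $\chi\leq0$, with equality only for unpunctured annuli. A sphere that meets $F$ has at least two pieces with $e=1$, and hence at least four punctures. The sum of $-\chi$ over all pieces is at most $\|S\|$.

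\smallskip
\emph{Step 5: at most $\tau$ of the spheres $F_i$ meet $S$.} By Step~4, it suffices to show that each such $B_i$ contains a piece with $\chi<0$. Suppose instead that all pieces in $B_i$ are unpunctured annuli. The two boundary circles of such a piece $T$ cobound an unpunctured annulus $T'\subset F_i$. The part of $B_i$ between $T$ and $T'$ misses $K$, since both arcs have their ends on the other side of $T$.

Choose $T$ so that $T'$ is minimal under inclusion. Then the interior of $T'$ misses $S$, because a piece with one boundary circle there would have both there. Replace $T$ by a copy of $T'$ pushed slightly out of $B_i$, and exchange the colors in the region between them. This preserves the spheres' punctures and the colors of the two twice-punctured discs in $F_i$. So it preserves $\|S\|$ and the labels while removing two circles, a contradiction.

\smallskip
\emph{Step 6: counting edges.} By Step~5, at most $4\tau$ edges of $\partial Y$ have an end on a sphere $F_i$ that meets $S$. Any other edge of $\partial Y$ runs from an entirely black $F_i$ to an entirely white $F_j$. So it meets some component $S'$ of $S$ an odd number of times.

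This component has at least four punctures. Otherwise it misses $F$ by Step~4, and divides the spheres $F_1,\dots,F_n$ into two nonempty groups with at most two edges between them, contrary to Step~1. The components with at least four punctures have at most $2\|S\|\leq2\tau$ punctures in total. Hence $|\partial Y|\leq4\tau+2\tau$.
\end{proof}

\begin{theorem}
\label{thm:main}
Let $1/\mu<x\leq\infty$. There is $\eps>0$ such that for all large $L$, with probability at least $1-\exp(-\eps L^{2/3})$,
$$ |P_L|\asymp L^3, \qquad \trunk(K_L)\asymp L^2, \qquad \cn(K_L)\asymp L^4 .$$
In particular, $\cn(K_L)\asymp |P_L|^{4/3}$.
\end{theorem}

\begin{proof}
The upper bounds hold for every polygon in the cube. It has at most $a^3L^3$ edges. After a slight generic rotation, a horizontal plane meets at most $CL^2$ of them, and the vertical projection of each edge crosses at most $CL$ others.

For the lower bounds, write $N=|P_L|$. By \eqref{eq:length} and Theorem~\ref{thm:expansion}, we may assume that $N\geq\eps L^3$ and $h(P_L)\geq\eta/L$. Then any $\lceil N/10\rceil$ consecutive edges include an edge of a clasp. Otherwise they would form one color of an admissible coloring with two switches, giving $h(P_L)\leq20/N$.

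Let $\Gamma$ be the graph obtained by contracting all the clasps. Orient $P_L$. Assign each edge of a clasp to that clasp, and every other edge to the last clasp before it. Give each clasp the number of edges assigned to it, divided by $N$, as its weight. Two arcs leave a clasp, so each weight is at most $2/10+C/N<1/4$.

Proposition~\ref{prop:spheres} now gives a set $Y$ of clasps. Let $A$ consist of the edges assigned to $Y$, and $B$ of the remaining edges. This coloring is admissible and has $|\partial Y|$ switches, and each color has at least $N/4$ edges. Therefore
$$ 6\trunk(K_L)\;\geq\;|\partial Y|\;\geq\;h(P_L)\cdot\frac N4\;\geq\;\eps L^2 . $$
Proposition~\ref{prop:trunk} yields $\cn(K_L)\geq\eps L^4$.
\end{proof}

\begin{corollary}
\label{cor:rope}
With the same probability, $\Rop(K_L)\asymp|P_L|$ and $\cn(K_L)\asymp\Rop(K_L)^{4/3}$.
\end{corollary}

\begin{proof}
By periodicity, the distances between disjoint lattice edges and the angles between adjacent ones are bounded below. Rounding the corners of $P_L$ thus gives $\Rop(K_L)\leq C|P_L|$. Conversely, Buck and Simon~\cite{BS} proved that $\cn(K)\leq C\Rop(K)^{4/3}$ for every knot, with a universal constant. So Theorem~\ref{thm:main} gives $\Rop(K_L)\geq\eps L^3$.
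\end{proof}

\end{document}
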